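\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SO}{\mathrm{SO}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\prm}{pm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Polyconvex isotropic functions in higher dimensions]{Dimension reduction for polyconvex isotropic functions in higher dimensions}
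\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J10, 74B20, 15A42}
\keywords{Polyconvexity, isotropy, signed singular values, rank-one convexity}

\begin{document}

\begin{abstract}
Wiedemann and Peter proved that, for $d\in\{2,3\}$, the polyconvexity of an isotropic function on $\R^{d\times d}$ can be decided on diagonal matrices. We extend their theorem to every dimension in the following form: an isotropic function is convex in $(F,\cof F,\det F)$ if and only if its restriction to diagonal matrices is. No semicontinuity is assumed.

When minors of all orders are admitted, we show that the corresponding statement is false for every $d\ge5$, although polyconvexity on diagonal matrices always implies rank-one convexity. For minors of all orders, only the case $d=4$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

Polyconvexity is the standard hypothesis under which the direct method produces minimizers of
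\[
u\mapsto\int_\Omega W(Du(x))\,\mathrm{d}x,\qquad \Omega\subset\R^d,
\]
for a density $W$ with values in $\R_\infty\coloneqq\R\cup\{\infty\}$, see \cite{Bal77,Dac08}. Verifying it means finding a convex function of all minors of a matrix. The number of minors grows quickly with $d$, so one would like to use the symmetries of $W$ to discard most of them.

Throughout, $d\ge2$ and $[d]\coloneqq\{1,\dots,d\}$. We write $\M(F)$ for the vector of all minors of $F\in\R^{d\times d}$. For $\nu\in\R^d$, we put $\nu_I\coloneqq\prod_{i\in I}\nu_i$ and $\m(\nu)\coloneqq(\nu_I)_{\emptyset\ne I\subset[d]}$.

\begin{definition}[Polyconvexity]
A function $W\colon\R^{d\times d}\to\R_\infty$ is polyconvex if $W=G\circ\M$ for some convex $\R_\infty$-valued function $G$. A function $\Phi\colon\R^d\to\R_\infty$ is polyconvex if $\Phi=g\circ\m$ for some convex $\R_\infty$-valued function $g$.
\end{definition}

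\begin{definition}[Isotropy]
A function $W\colon\R^{d\times d}\to\R_\infty$ is isotropic if $W(R_1FR_2)=W(F)$ for all $F$ and all $R_1,R_2\in\SO(d)$. Its diagonal restriction is the function $\Phi(\nu)\coloneqq W(\diag(\nu))$ on $\R^d$.
\end{definition}

The diagonal restriction of a polyconvex function is polyconvex. For isotropic functions and $d\in\{2,3\}$, Wiedemann and Peter \cite{WP26} proved the converse, with lower semicontinuous representatives $G$ and $g$.

\subsection{Main results}
For $d\le3$, the minors of $F$ are, up to sign, the entries of $(F,\cof F,\det F)$. The theorem of \cite{WP26} therefore has two natural versions in higher dimensions: one can keep these three arguments, or one can admit all minors. We prove the first version and disprove the second.

Let $\dg(X)\in\R^d$ denote the diagonal of a matrix $X$, and define $\hat\nu_i\coloneqq\prod_{j\ne i}\nu_j$, so that $\cof\diag(\nu)=\diag(\hat\nu)$.

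\begin{theorem}[Dimension reduction in every dimension]\label{thm:main}
Let $d\ge2$ and let $W\colon\R^{d\times d}\to\R_\infty$ be isotropic with diagonal restriction $\Phi$. The following are equivalent:
\begin{itemize}
\item[(i)] There is a convex $G\colon\R^{d\times d}\times\R^{d\times d}\times\R\to\R_\infty$ with
\[
W(F)=G(F,\cof F,\det F)\qquad\text{for all }F\in\R^{d\times d}.
\]
\item[(ii)] There is a convex $g\colon\R^d\times\R^d\times\R\to\R_\infty$ with
\[
\Phi(\nu)=g(\nu,\hat\nu,\nu_1\cdots\nu_d)\qquad\text{for all }\nu\in\R^d.
\]
\end{itemize}
For any $g$ as in \textup{(ii)}, one can take
\begin{equation}\label{eq:G}
G(X,Y,\delta)\coloneqq\sup_{R_1,R_2\in\SO(d)}g\bigl(\dg(R_1XR_2),\,\dg(R_1YR_2),\,\delta\bigr).
\end{equation}
This function is lower semicontinuous if $g$ is, and finite if $g$ is.
\end{theorem}

The number of variables thus drops from $2d^2+1$ to $2d+1$. For $d\in\{2,3\}$, Theorem~\ref{thm:main} contains the main theorem of \cite{WP26} and removes its semicontinuity assumption. For $d\ge4$, condition (ii) is in particular sufficient for the polyconvexity of $W$. The next result shows that it cannot in general be relaxed to the polyconvexity of $\Phi$.

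\begin{theorem}[Failure of the reduction for minors of all orders]\label{thm:counter}
For every $d\ge5$, there is a continuous isotropic function $W\colon\R^{d\times d}\to\R$ that is not polyconvex, although its diagonal restriction has a finite convex representative $g$. Moreover, $W(R_1FR_2)=W(F)$ holds for all $R_1,R_2\in\O(d)$.
\end{theorem}

This failure cannot be detected along rank-one lines.

\begin{theorem}[Rank-one convexity]\label{thm:rankone}
Let $d\ge2$ and let $W\colon\R^{d\times d}\to\R_\infty$ be isotropic with polyconvex diagonal restriction. Then $W$ is rank-one convex.
\end{theorem}

Hence, polyconvexity of isotropic functions can be decided on diagonal matrices for $d\le3$ and cannot for $d\ge5$. We have not been able to settle $d=4$, where Theorem~\ref{thm:main} covers all minors except those of order two. Proposition~\ref{prop:criterion} reduces this case to a statement about single $4\times4$ matrices.

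\subsection{Motivation and earlier work}
Ball \cite[Theorem 5.2]{Bal77} gave a sufficient condition for polyconvexity in terms of singular values, which requires monotonicity of the representative. Conditions that are also necessary were found by Rosakis \cite{Ros97} and \v{S}ilhav\'y \cite{Sil99} for $d=2$, and by Mielke \cite{Mie05} for $d\in\{2,3\}$. The formulation by diagonal matrices is due to Dacorogna and Mar\'echal \cite{DM06} for $d=2$ and to Wiedemann and Peter \cite{WP26} for $d=3$. It has since been used to compute polyconvex envelopes \cite{NPPW24,NS26} and to verify the polyconvexity of particular energies \cite{GWN26}. For ordinary convexity, the reduction to diagonal matrices is known in every dimension, see \cite{Ros97,DM07}. We are not aware of an earlier proof or counterexample for the polyconvex reduction in any dimension $d\ge4$.

The restriction to $d\le3$ in \cite{WP26} comes from Mielke's description of the convex hull of the entrywise products of two rotations \cite[Proposition 3.4]{Mie05}. We replace it by a von Neumann inequality for pairs of matrices, which is a relative of the Hoffman--Wielandt inequality \cite{HW53}. Its proof adapts two ideas from Huang's work on the Marcus--de Oliveira conjecture \cite{Hua26}. First, stationarity yields commuting matrices whose rotations preserve the maximum. Second, for generic data, all maximizers have the same diagonal. The supremum in \eqref{eq:G} follows the construction used in \cite{WP26} for linear $g$.

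Theorem~\ref{thm:counter} rests on a matrix whose vector of principal minors is not an average of those of its diagonal forms. Related questions for symmetric matrices and their eigenvalues are studied in \cite{BKSSS21}. Drury \cite{Dru92} showed that, for normal matrices of order four, such an average cannot in general be taken with weights independent of the spectrum. This does not decide our problem, in which the weights may depend on the singular values.

\smallskip
\textbf{Organization of the paper.}
Section~\ref{sec:basic} collects facts about signed singular values and principal minors. Section~\ref{sec:pairs} contains the inequality for pairs and the proof of Theorem~\ref{thm:main}. The counterexample is constructed in Section~\ref{sec:counter}, and Theorem~\ref{thm:rankone} is proved in Section~\ref{sec:rankone}.

\section{Signed singular values and principal minors}\label{sec:basic}

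\subsection{Signed singular values}
Let $\Pi(d)$ be the group of signed permutation matrices with an even number of entries $-1$. Two vectors lie in the same $\Pi(d)$-orbit if and only if the absolute values of their entries agree up to order and the products of their entries agree.

Every $F\in\R^{d\times d}$ can be written as $F=R_1\diag(\nu_F)R_2$ with $R_1,R_2\in\SO(d)$. The possible vectors $\nu_F$ of signed singular values form one $\Pi(d)$-orbit, which is determined by the singular values and the determinant of $F$. By compactness of $\SO(d)$, this orbit depends continuously on $F$. The relation $W(F)=\Phi(\nu_F)$ identifies isotropic functions $W$ with $\Pi(d)$-invariant functions $\Phi$, see \cite[Section 2]{WP26}. We will also use the elementary identities
\begin{equation}\label{eq:cof}
\cof(R_1FR_2)=R_1(\cof F)R_2,\qquad \widehat{S\nu}=S\hat\nu
\end{equation}
for $R_1,R_2\in\SO(d)$ and $S\in\Pi(d)$.

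\subsection{Multiaffine polynomials and their lifts}
Let $F_I$ be the principal submatrix of $F$ with index set $I$, with $\det F_\emptyset\coloneqq1$, and let $\prm(F)\coloneqq(\det F_I)_{\emptyset\ne I\subset[d]}$. To a multiaffine polynomial $p(x)=\sum_{I\subset[d]}\beta_Ix_I$, we associate
\[
\tilde p(F)\coloneqq\sum_{I\subset[d]}\beta_I\det F_I,\qquad
\Phi_p(x)\coloneqq\max_{S\in\Pi(d)}p(Sx),\qquad
W_p(F)\coloneqq\Phi_p(\nu_F).
\]
The function $\tilde p$ is the minor lift of \cite{BKSSS21}, and the $\Phi_p$ are, up to constants, the elementary functions of \cite{WP26}. Each $p\circ S$ is multiaffine. Hence $\Phi_p$ is a maximum of finitely many affine functions of $\m(x)$, and thus polyconvex with a finite representative. The function $W_p$ is continuous and isotropic.

\begin{lemma}[Lifting of multiaffine pieces]\label{lem:lift}
Let $W\colon\R^{d\times d}\to\R_\infty$ be isotropic and polyconvex. If its diagonal restriction $\Phi$ coincides with a multiaffine polynomial $p$ on a non-empty open set $U\subset\R^d$, then $\tilde p\le W$ on all of $\R^{d\times d}$.
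\end{lemma}

\begin{proof}
Write $W=G\circ\M$ with $G$ convex. Fix $x_0\in U$ and put $F_0\coloneqq\diag(x_0)$. By the continuity of the signed singular values, $W$ is finite on an open ball $\mathcal B$ around $F_0$.

We claim that $\M(F_0)$ is an interior point of $\conv\M(\mathcal B)$. Otherwise, there is a linear functional $\ell\ne0$ such that $\ell\circ\M$ attains its minimum over $\mathcal B$ at $F_0$. This polynomial is affine in each matrix entry, so it is harmonic and therefore constant. This is impossible because the minors and the constant $1$ are linearly independent.

Consequently, $G$ is finite near $\M(F_0)$ and has a subgradient there. We obtain an affine function $L$ of the minors with $L\le W$ and $L(F_0)=W(F_0)$.

Let $E=\diag(\epsilon)$ with $\epsilon\in\{-1,1\}^d$. The matrices $F$ and $EFE$ have the same singular values and the same determinant, so $W(EFE)=W(F)$. The substitution $F\mapsto EFE$ fixes $F_0$ and multiplies the minor with rows $I$ and columns $J$ by $\epsilon_I\epsilon_J$. Averaging $L(EFE)$ over $\epsilon$ thus removes all non-principal minors. The average equals $\tilde q(F)$ for a multiaffine $q$ with $\tilde q\le W$ and $q(x_0)=p(x_0)$. The harmonic polynomial $p-q$ is non-negative on $U$ and vanishes at $x_0$. Hence $p=q$.
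\end{proof}

\section{A von Neumann inequality for pairs of matrices}\label{sec:pairs}

In the following inequality, one and the same $S$ acts on both vectors, and $S$ may change only an even number of signs.

\begin{proposition}[Inequality of von Neumann type for pairs]\label{prop:pairs}
For all $b,c,\nu,\mu\in\R^d$ and $R_1,R_2\in\SO(d)$,
\[
\bigl\langle b,\dg(R_1\diag(\nu)R_2)\bigr\rangle+\bigl\langle c,\dg(R_1\diag(\mu)R_2)\bigr\rangle
\le\max_{S\in\Pi(d)}\bigl(\langle b,S\nu\rangle+\langle c,S\mu\rangle\bigr).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Passage to skew-symmetric matrices.}
We equip the real skew-symmetric $2d\times2d$ matrices with the scalar product $\langle X,Y\rangle\coloneqq\frac12\tr(X^\top Y)$ and write $[X,Y]\coloneqq XY-YX$. For $x\in\R^d$, let
\[
J(x)\coloneqq\begin{pmatrix}0&\diag(x)\\-\diag(x)&0\end{pmatrix}.
\]
These matrices commute with each other, and $\langle J(x),J(y)\rangle=\langle x,y\rangle$. Fix $\nu$ and $\mu$, and define
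\begin{align*}
\mathcal O&\coloneqq\bigl\{(QJ(\nu)Q^\top,\,QJ(\mu)Q^\top)\bigm| Q\in\SO(2d)\bigr\},\\
h(b,c)&\coloneqq\max_{(X,Y)\in\mathcal O}\bigl(\langle J(b),X\rangle+\langle J(c),Y\rangle\bigr).
\end{align*}
Choosing $Q$ block diagonal with blocks $R_1$ and $R_2^\top$ shows that the left-hand side of the assertion is at most $h(b,c)$. It therefore suffices to bound $h(b,c)$ by the right-hand side.

The function $h$ is finite and convex, so it is continuous and almost everywhere differentiable. By density, we may assume that $h$ is differentiable at $(b,c)$ and that $b_1^2,\dots,b_d^2$ are distinct. Put $B\coloneqq J(b)$ and $C\coloneqq J(c)$. Every maximizer $(X,Y)$ satisfies $h(b,c+sb)\ge h(b,c)+s\langle B,Y\rangle$ for all $s\in\R$. By differentiability,
\begin{equation}\label{eq:same}
\langle B,Y\rangle\ \text{has the same value for all maximizers }(X,Y).
\end{equation}

\emph{Step 2: Rotations that preserve the maximum.}
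Let $(X,Y)$ be a maximizer. Differentiating along the conjugation by $e^{s\Omega}$ gives $\langle\Omega,[X,B]+[Y,C]\rangle=0$ for every skew-symmetric $\Omega$. Hence $[B,X]+[C,Y]=0$. Since $[B,C]=[X,Y]=0$, the skew-symmetric matrices
\[
U\coloneqq B+Y,\qquad V\coloneqq C-X
\]
satisfy $[U,V]=-[B,X]-[C,Y]=0$.

Let $Q\in\SO(2d)$ commute with $U$ and $V$, and set $X'\coloneqq QXQ^\top$ and $Y'\coloneqq QYQ^\top$. Then $(X',Y')\in\mathcal O$ and
\begin{equation}\label{eq:diff}
X'-X=QCQ^\top-C,\qquad Y'-Y=B-QBQ^\top.
\end{equation}
Passing from $(X,Y)$ to $(X',Y')$ therefore changes the objective by
\[
\Delta(Q)\coloneqq\langle B,QCQ^\top\rangle-\langle B,Q^\top CQ\rangle.
\]
The matrix $Q^\top$ also commutes with $U$ and $V$. Maximality gives $\Delta(Q)\le0$ and $\Delta(Q^\top)\le0$. As $\Delta(Q^\top)=-\Delta(Q)$, both vanish, so $(X',Y')$ is again a maximizer.

\emph{Step 3: The maximizer is diagonal.}
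From \eqref{eq:same} and \eqref{eq:diff}, we get $\langle B,QBQ^\top\rangle=\langle B,B\rangle$. Since $B$ and $QBQ^\top$ have the same norm, they are equal. This applies to $Q=e^{sU}$ and $Q=e^{sV}$ for every $s\in\R$. Thus $[U,B]=[V,B]=0$, that is, $X$ and $Y$ commute with $B$. They therefore preserve the eigenspaces of $B^2$, which are the planes spanned by $e_i$ and $e_{d+i}$. Being skew-symmetric, they have the form $X=J(x)$ and $Y=J(y)$.

For every $s\in\R$, the matrices $J(x+sy)$ and $J(\nu+s\mu)$ are conjugate under $\SO(2d)$. Comparing their eigenvalues and Pfaffians yields $x+sy=S_s(\nu+s\mu)$ for some $S_s\in\Pi(d)$. Since $\Pi(d)$ is finite, the same $S$ occurs for two different values of $s$. Hence $x=S\nu$ and $y=S\mu$, so that $h(b,c)=\langle b,S\nu\rangle+\langle c,S\mu\rangle$.
\end{proof}

\begin{corollary}[The diagonals of a matrix and of its cofactor]\label{cor:hull}
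For every $F\in\R^{d\times d}$,
\[
\bigl(\dg(F),\,\dg(\cof F),\,\det F\bigr)\in\conv\bigl\{(x,\hat x,x_1\cdots x_d)\bigm| x\in\Pi(d)\nu_F\bigr\}.
\]
\end{corollary}

\begin{proof}
Write $F=R_1\diag(\nu)R_2$ with $R_1,R_2\in\SO(d)$. By \eqref{eq:cof}, we have $\cof F=R_1\diag(\hat\nu)R_2$. Proposition~\ref{prop:pairs} with $\mu=\hat\nu$ and the separation theorem show that $(\dg(F),\dg(\cof F))$ is a convex combination of the points $(S\nu,S\hat\nu)=(S\nu,\widehat{S\nu})$. The last coordinate equals $\det F$ on the whole orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (i) holds, then $g(x,y,\delta)\coloneqq G(\diag(x),\diag(y),\delta)$ satisfies (ii).

Conversely, let $g$ be as in (ii) and define $G$ by \eqref{eq:G}. As a supremum of compositions of $g$ with linear maps, $G$ is convex with values in $\R_\infty$, and it is lower semicontinuous if $g$ is. If $g$ is finite, then it is continuous, and $G$ is finite by compactness of $\SO(d)$.

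Let $F'=R_1FR_2$ with $R_1,R_2\in\SO(d)$. Corollary~\ref{cor:hull}, the convexity of $g$ and the $\Pi(d)$-invariance of $\Phi$ give
\[
g\bigl(\dg(F'),\dg(\cof F'),\det F'\bigr)\le\max_{S\in\Pi(d)}\Phi(S\nu_F)=W(F).
\]
Equality holds if $R_1$ and $R_2$ are chosen so that $F'$ is diagonal. By \eqref{eq:cof}, the supremum of the left-hand side over $R_1,R_2$ is $G(F,\cof F,\det F)$. This proves (i).
\end{proof}

\section{Polyconvexity with respect to all minors}\label{sec:counter}

\subsection{A geometric reformulation}
For minors of all orders, the analogue of Corollary~\ref{cor:hull} is equivalent to the dimension reduction. Put
\[
\mathcal P(F)\coloneqq\conv\{\m(S\nu_F)\mid S\in\Pi(d)\}.
\]

\begin{proposition}[Criterion for the dimension reduction]\label{prop:criterion}
For each $d\ge2$, the following are equivalent:
\begin{itemize}
\item[(a)] Every isotropic $W\colon\R^{d\times d}\to\R_\infty$ with polyconvex diagonal restriction is polyconvex.
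\item[(b)] $\tilde p\le W_p$ for every multiaffine polynomial $p$.
\item[(c)] $\prm(F)\in\mathcal P(F)$ for every $F\in\R^{d\times d}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) $\Rightarrow$ (b). The finitely many closed sets $\{\Phi_p=p\circ S\}$ cover $\R^d$, so one of them has interior points. By the invariance of $\Phi_p$, so does $\{\Phi_p=p\}$. By (a), $W_p$ is polyconvex, and Lemma~\ref{lem:lift} applies.

(b) $\Rightarrow$ (c). This is the separation theorem.

(c) $\Rightarrow$ (a). By the Cauchy--Binet formula, there are linear maps $L_{R_1,R_2}$ with $\prm(R_1FR_2)=L_{R_1,R_2}\M(F)$. If $\Phi=g\circ\m$ with $g$ convex, then $G\coloneqq\sup_{R_1,R_2\in\SO(d)}g\circ L_{R_1,R_2}$ is convex. By (c), we have $g(\prm(R_1FR_2))\le W(F)$, with equality when $R_1FR_2$ is diagonal. Hence $G\circ\M=W$.
\end{proof}

\subsection{The counterexample}
We now show that (b) fails for $d\ge5$, even arbitrarily close to the identity matrix $\1$. It is convenient to use the multiaffine polynomials
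\[
\pi_I(x)\coloneqq\prod_{i\in I}\frac{1-x_i}{2}\prod_{i\notin I}\frac{1+x_i}{2},\qquad I\subset[d].
\]
They are non-negative on $[-1,1]^d$ and sum to $1$. Their lifts are given by a formula familiar from determinantal point processes.

\begin{lemma}[Lifts in Cayley coordinates]\label{lem:cayley}
If $\1+Z$ is invertible and $F=(\1-Z)(\1+Z)^{-1}$, then $\tilde\pi_I(F)=\det Z_I/\det(\1+Z)$.
\end{lemma}

\begin{proof}
Let $E$ be diagonal with entries $-1$ on $I$ and $1$ elsewhere. Expansion in principal minors gives $\tilde\pi_I(F)=2^{-d}\det(\1+EF)$. Moreover,
\[
\tfrac12(\1+EF)(\1+Z)=\tfrac12(\1+E)+\tfrac12(\1-E)Z.
\]
The $i$th row of this matrix is that of $Z$ for $i\in I$ and that of $\1$ otherwise. Its determinant is thus $\det Z_I$.
\end{proof}

For the rest of this section, let $d\ge5$. Abbreviating $\{i,j,k\}$ by $ijk$, we consider the family of triples
\[
\mathcal C\coloneqq\{123,\,124,\,134,\,234,\,125,\,235,\,345\}.
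\]
For $N\subset[d]$, let
\[
w(N)\coloneqq\min\bigl\{2,\ \#\{T\in\mathcal C\mid |T\triangle N|=1\}\bigr\},
\]
where $\triangle$ is the symmetric difference. Then $w(N)=0$ unless $|N|\in\{2,4\}$. The six pairs in $\{1,2,3,4\}$ and the pairs $25$ and $35$ have weight $2$. The pairs $15$ and $45$ have weight $1$, and all other pairs have weight $0$. For $\kappa>0$, we define
\[
p_\kappa\coloneqq\sum_{T\in\mathcal C}\pi_T-\kappa\sum_{N\subset[d]}w(N)\,\pi_N.
\]

\begin{lemma}[The values on diagonal matrices]\label{lem:diagonal}
Let $\nu=(\tau_1,\tau_2,1,\dots,1)$ with $\tau_1,\tau_2\in(0,1)$, and let $\kappa\ge\frac{1-\tau_j}{1+\tau_j}$ for $j=1,2$. Then $p_\kappa(S\nu)\le0$ for all $S\in\Pi(d)$.
\end{lemma}

\begin{proof}
Put $x\coloneqq S\nu$, $N\coloneqq\{i\mid x_i<0\}$ and $D\coloneqq\{i\mid |x_i|<1\}$. Then $|N|$ is even and $|D|=2$. All $\pi_I(x)$ are non-negative, and $\pi_I(x)=0$ unless $I\triangle N\subset D$.

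If $T\in\mathcal C$ and $\pi_T(x)\ne0$, parity forces $T\triangle N=\{k\}$ with $k\in D$. There are at most $w(N)$ such triples, and each satisfies
\[
\pi_T(x)=\frac{1-|x_k|}{1+|x_k|}\,\pi_N(x)\le\kappa\,\pi_N(x).
\]
Hence $\sum_{T\in\mathcal C}\pi_T(x)\le\kappa\,w(N)\,\pi_N(x)$, which gives the claim.
\end{proof}

The matrix that violates this bound is built from
\[
A\coloneqq\begin{pmatrix}
0&-3&1&-4&1\\
3&0&2&1&0\\
-1&-2&0&-3&0\\
4&-1&3&0&-1\\
-1&0&0&1&0
\end{pmatrix},\qquad
u\coloneqq\begin{pmatrix}-2\\4\\4\\-2\\1\end{pmatrix},\qquad
v\coloneqq\begin{pmatrix}1\\1\\-1\\-1\\0\end{pmatrix},
\]
all extended by zeros if $d>5$. The matrix $A$ is skew-symmetric. Since $\langle u,v\rangle=0$, $|u|^2=41$ and $|v|^2=4$, the matrix
\[
P\coloneqq\tfrac1{41}uu^\top+\tfrac14vv^\top
\]
is an orthogonal projection of rank two.

\begin{proposition}[A matrix outside its polytope]\label{prop:violation}
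Let $Z\coloneqq tA+t^2P$ and $F_t\coloneqq(\1-Z)(\1+Z)^{-1}$. For every sufficiently small $t>0$, there is $\kappa>0$ with
\[
W_{p_\kappa}(F_t)\le0<\tilde p_\kappa(F_t).
\]
In particular, $\prm(F_t)\notin\mathcal P(F_t)$.
\end{proposition}

\begin{proof}
As $t\to0$, we have $F_t\to\1$, so $\det F_t>0$ for small $t$. From $Z+Z^\top=2t^2P$, we obtain
\[
\1-F_t^\top F_t=4t^2(\1+Z)^{-\top}P(\1+Z)^{-1}.
\]
This matrix is positive semidefinite of rank two, and both of its non-zero eigenvalues are $4t^2+O(t^3)$. Thus $F_t$ has signed singular values $(\tau_1,\tau_2,1,\dots,1)$ with $\tau_j\in(0,1)$ and $1-\tau_j^2=4t^2+O(t^3)$. We choose
\[
\kappa\coloneqq\max_{j=1,2}\frac{1-\tau_j}{1+\tau_j}=t^2+O(t^3).
\]
Lemma~\ref{lem:diagonal} then gives $W_{p_\kappa}(F_t)\le0$.

To evaluate the lift, we expand the principal minors of $Z$. We have $\det Z_N=t^2A_{ij}^2+O(t^3)$ for $N=\{i,j\}$, and $\det Z_N=O(t^4)$ for $|N|=4$. For $T=\{i<j<k\}$, put
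\[
\eta_T\coloneqq A_{jk}e_i-A_{ik}e_j+A_{ij}e_k.
\]
The skew-symmetric $3\times3$ matrix $A_T$ has determinant zero and cofactor matrix $(\eta_T\eta_T^\top)_T$. Therefore,
\[
\det Z_T=t^3\det(A_T+tP_T)=t^4|P\eta_T|^2+O(t^5).
\]
By Lemma~\ref{lem:cayley},
\begin{equation}\label{eq:expansion}
\det(\1+Z)\,\tilde p_\kappa(F_t)=t^4\Bigl(\sum_{T\in\mathcal C}|P\eta_T|^2-\sum_{i<j}w(\{i,j\})A_{ij}^2\Bigr)+O(t^5).
\end{equation}
The second sum equals $2(9+1+16+4+1+9)+1+1=82$. For the first sum, we compute:
\[
\begin{array}{c|c|r|r}
T&\eta_T&\langle\eta_T,u\rangle&\langle\eta_T,v\rangle\\\hline
123&(2,-1,-3,0,0)&-20&4\\
124&(1,4,0,-3,0)&20&8\\
134&(-3,0,4,1,0)&20&-8\\
234&(0,-3,-1,2,0)&-20&-4\\
125&(0,-1,0,0,-3)&-7&-1\\
235&(0,0,0,0,2)&2&0\\
345&(0,0,-1,0,-3)&-7&1
\end{array}
\]
The squares in the last two columns add up to $1702$ and $162$. The coefficient of $t^4$ in \eqref{eq:expansion} is therefore
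\[
\frac{1702}{41}+\frac{162}{4}-82=\frac1{82}>0.
\]
Since $\det(\1+Z)\to1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $t$ and $\kappa$ as in Proposition~\ref{prop:violation}, with $t$ so small that $\det F_t\ge\frac12$. Define
\[
q(x)\coloneqq p_\kappa(x)+x_1\cdots x_d-\det F_t,\qquad \Phi(x)\coloneqq\max_S q(Sx),
\]
where $S$ now runs through \emph{all} signed permutation matrices. As a maximum of finitely many multiaffine polynomials, $\Phi$ is polyconvex with a finite representative. The function $W(F)\coloneqq\Phi(\nu_F)$ is continuous and depends only on the singular values of $F$. Thus it is $\O(d)\times\O(d)$-invariant.

Let $\nu\coloneqq\nu_{F_t}\in[-1,1]^d$. For $S\in\Pi(d)$, we have $q(S\nu)=p_\kappa(S\nu)\le0$. For every other signed permutation, we have $q(S\nu)=p_\kappa(S\nu)-2\det F_t\le0$, because $p_\kappa\le1$ on $[-1,1]^d$. Hence
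\begin{equation}\label{eq:contradiction}
W(F_t)\le0<\tilde p_\kappa(F_t)=\tilde q(F_t).
\end{equation}
As in the proof of Proposition~\ref{prop:criterion}, $\Phi$ coincides with $q$ on a non-empty open set. If $W$ were polyconvex, Lemma~\ref{lem:lift} would give $\tilde q\le W$, contradicting \eqref{eq:contradiction}.
\end{proof}

\begin{remark}[Growth conditions]
The usual growth conditions of elasticity do not restore the reduction. For $s\ge1$, let $V(F)\coloneqq|F|^s+1/\det F$ if $\det F>0$, and $V(F)\coloneqq\infty$ otherwise. Let $p=p_\kappa$ be as in Proposition~\ref{prop:violation}. Since $\{x_1\cdots x_d>0\}$ is open and $\Pi(d)$-invariant, it contains a closed ball on which $\Phi_p=p$. For large $c$, the diagonal restriction of $W\coloneqq\max\{W_p,V-c\}$ is polyconvex and still equals $p$ on this ball, and $W(F_t)\le0$. By Lemma~\ref{lem:lift}, $W$ is not polyconvex.
\end{remark}

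\begin{remark}[Relation to graph Laplacians]
Non-positivity of the bracket in \eqref{eq:expansion} would be an analogue, for families of triples, of the Grone--Merris inequality proved by Bai \cite{Bai11}. That inequality bounds the sum of the $k$ largest Laplacian eigenvalues of a graph by $\sum_i\min\{k,\deg(i)\}$. The table above disproves this analogue for $k=2$.
\end{remark}

\section{Rank-one convexity}\label{sec:rankone}

We again begin with the elementary functions. The second variation used below is the standard one for isotropic functions, cf.~\cite{Sil99b}. The point is that multiaffinity determines the sign of each of its terms.

\begin{lemma}[Rank-one convexity of the elementary functions]\label{lem:rankone}
For every $d\ge2$ and every multiaffine polynomial $p$, the function $W_p$ is rank-one convex.
\end{lemma}

\begin{proof}
Fix $H$ of rank one. Let $\Sigma$ be the set of matrices with a repeated singular value. It is the image of $\{(R_1,x,R_2)\in\O(d)\times\R^d\times\O(d)\mid x_1=x_2\}$ under $(R_1,x,R_2)\mapsto R_1\diag(x)R_2$. The domain has dimension $d^2-1$ and every fibre contains a circle, so the semialgebraic set $\Sigma$ has dimension at most $d^2-2$. Thus the line $F+\R H$ misses $\Sigma$ for a dense set of $F$. Since $W_p$ is continuous, it suffices to show that $\varphi(t)\coloneqq W_p(F+tH)$ is convex for these $F$.

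We show that, near each point, $\varphi$ is touched from below by a smooth function whose second derivative at that point is non-negative. This implies convexity. Indeed, for $\varepsilon>0$, the sum of $\varphi(t)+\varepsilon t^2$ and an affine function then has no local maximum.

After translating $t$ and rotating $F$ and $H$, we may assume that the point is $t=0$, that $F=\diag(\nu)$, and that $p(\nu)=\Phi_p(\nu)$. Since $\nu_i\ne\pm\nu_j$ for $i\ne j$, the map $(R_1,x,R_2)\mapsto R_1\diag(x)R_2$ is a local diffeomorphism at $(\1,\nu,\1)$. Hence $F+tH$ has smooth signed singular values $\nu(t)$ with $\nu(0)=\nu$, and $p(\nu(t))\le\varphi(t)$ with equality at $t=0$.

Put $s_{ij}\coloneqq\frac12(H_{ij}+H_{ji})$ and $a_{ij}\coloneqq\frac12(H_{ij}-H_{ji})$. The symmetric matrix $\bigl(\begin{smallmatrix}0&F\\F^\top&0\end{smallmatrix}\bigr)$ has the eigenvalues $\pm\nu_i$ with eigenvectors $(e_i,\pm e_i)/\sqrt2$. The perturbation formulas for simple eigenvalues give
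\[
\dot\nu_i(0)=H_{ii},\qquad
\ddot\nu_i(0)=2\sum_{j\ne i}\Bigl(\frac{s_{ij}^2}{\nu_i-\nu_j}+\frac{a_{ij}^2}{\nu_i+\nu_j}\Bigr)
\]
if $\nu_i\ne0$, and by continuity also if $\nu_i=0$.

For $i<j$, freeze all other variables at $\nu$ and write $p=\alpha_{ij}+\beta_{ij}x_i+\gamma_{ij}x_j+\delta_{ij}x_ix_j$. As $H$ has rank one, $H_{ii}H_{jj}=H_{ij}H_{ji}=s_{ij}^2-a_{ij}^2$. The terms containing $\delta_{ij}$ therefore cancel in the chain rule, which leaves
\[
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}p(\nu(t))
=2\sum_{i<j}\Bigl(\frac{\beta_{ij}-\gamma_{ij}}{\nu_i-\nu_j}\,s_{ij}^2+\frac{\beta_{ij}+\gamma_{ij}}{\nu_i+\nu_j}\,a_{ij}^2\Bigr).
\]
Replacing $(\nu_i,\nu_j)$ by $(\nu_j,\nu_i)$ or by $(-\nu_j,-\nu_i)$ does not increase $p$. This means that $(\beta_{ij}-\gamma_{ij})(\nu_i-\nu_j)\ge0$ and $(\beta_{ij}+\gamma_{ij})(\nu_i+\nu_j)\ge0$. Thus every term of the sum is non-negative.
\end{proof}

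\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
Let $F=\lambda F_1+(1-\lambda)F_2$, where $\lambda\in(0,1)$ and $F_1-F_2$ has rank one. For $p=\langle\beta,\m(\cdot)\rangle$, Lemma~\ref{lem:rankone} gives
\[
\langle\beta,\m(\nu_F)\rangle\le W_p(F)\le\lambda\max_{y\in\mathcal P(F_1)}\langle\beta,y\rangle+(1-\lambda)\max_{y\in\mathcal P(F_2)}\langle\beta,y\rangle.
\]
Since $\beta$ is arbitrary, the separation theorem yields $y_j\in\mathcal P(F_j)$ with $\m(\nu_F)=\lambda y_1+(1-\lambda)y_2$. Let $g$ be a convex representative of the diagonal restriction of $W$. It takes the value $W(F_j)$ at all points $\m(S\nu_{F_j})$, so $g(y_j)\le W(F_j)$. Consequently,
\[
W(F)=g(\m(\nu_F))\le\lambda W(F_1)+(1-\lambda)W(F_2).\qedhere
\]
\end{proof}

\section{Conclusion}

For isotropic functions, convexity in $(F,\cof F,\det F)$ can be decided on diagonal matrices in every dimension, and \eqref{eq:G} provides an explicit convex representative. With minors of all orders, polyconvexity on diagonal matrices always implies rank-one convexity, but for $d\ge5$ it does not imply polyconvexity.

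The one undecided dimension is $d=4$. By Proposition~\ref{prop:criterion}, the question there is whether the vector of principal minors of every real $4\times4$ matrix $F$ lies in the convex hull of the at most $192$ points $\m(S\nu_F)$ with $S\in\Pi(4)$.

\end{document}
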